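\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Classification for the anisotropic critical equation]{Classification of solutions to the critical equation for the anisotropic fractional Laplacian of mixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a theorem of Caffarelli--Gidas--Spruck type for the equation $\sum_i(-\partial_{ii})^{s_i}u=u^{p^*-1}$ in $\R^n$, which is neither rotationally nor conformally invariant. For an open set of orders, containing all those for which the critical exponent is an integer $p^*\ge4$, the nontrivial locally bounded nonnegative solution is unique up to translations and dilations, and it is nondegenerate. No decay or energy bound is assumed. For $p^*=3$ we prove uniqueness in the energy space. In these cases we solve the classification problem for Sobolev minimizers raised by Chaker, Kim and Weidner. The proof compares two solutions through the positive semidefiniteness of the kernel $u(x-y)v(x+y)$.
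\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\vec s\in(0,1)^n$. This paper concerns the operator
\[
Lu(x)=\sum_{i=1}^n(-\partial_{ii})^{s_i}u(x)=\sum_{i=1}^n c_{s_i}\,\mathrm{p.v.}\!\int_\R\frac{u(x)-u(x+he_i)}{|h|^{1+2s_i}}\,dh,
\]
normalized to have the symbol $m(\xi)=\sum_i|\xi_i|^{2s_i}$. After a diagonal change of variables, it is the case $p_1=\dots=p_n=2$ of the operator studied by Chaker, Kim and Weidner \cite{CKW}. Set
\[
Q=\sum_{i=1}^n\frac1{s_i},\qquad q=p^*=\frac{2Q}{Q-2},\qquad k=q-1,\qquad a=\frac{Q-2}2 .
\]
Let $\D$ be the space of all $u\in L^q(\R^n)$ with finite energy $\mathcal E(u)=\langle u,Lu\rangle$. By \cite[Theorems 1.1, 1.2 and 2.1]{CKW}, $\D$ embeds compactly into $L^2_{\rm loc}$, and
\begin{equation}\label{S}
S=\inf_{u\in\D\setminus\{0\}}\mathcal E(u)/\|u\|_q^2
\end{equation}
is positive and attained by a nonnegative function. A multiple of this function solves
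\begin{equation}\label{eq}
Lv=v^{p^*-1},\qquad v\ge0\qquad\text{in }\R^n .
\end{equation}
The classification of minimizers is left open in \cite{CKW}, as is the question whether any classification is possible for anisotropic operators.

By a \emph{solution} we mean a function $0\le v\in L^k_{\rm loc}$, $v\not\equiv0$, such that $\int v|L\varphi|<\infty$ and $\int vL\varphi=\int v^k\varphi$ for all $\varphi\in C_c^\infty$. Put
\[
d_\lambda x=(\lambda^{1/s_1}x_1,\dots,\lambda^{1/s_n}x_n),\qquad v_\lambda(x)=\lambda^av(d_\lambda x).
\]
We call the functions $v_\lambda(\cdot-z)$, with $\lambda>0$ and $z\in\R^n$, the \emph{copies} of $v$. Copies of solutions are solutions. Our main result is the following.

\begin{theorem}\label{main}
There is an open set $\mathcal O\subset(0,1)^n$, containing every $\vec s$ with $p^*\in\{4,5,6,\dots\}$, such that for $\vec s\in\mathcal O$ equation \eqref{eq} has a solution $U$ with the following properties.
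\begin{enumerate}
\item Every locally bounded solution of \eqref{eq} is a copy of $U$.
\item The kernel of $L-kU^{k-1}$ in $\D$ is spanned by $\partial_1U,\dots,\partial_nU$ and $Z=\partial_\lambda U_\lambda|_{\lambda=1}$.
\item $U$ minimizes \eqref{S}. It is smooth, positive and symmetric nonincreasing in each variable. If $G$ is the Green function of $L$, then $U/G\to\int U^k$ at infinity.
\end{enumerate}
\end{theorem}

For instance, the equation $|\partial_1|u+|\partial_2|u=u^3$ in $\R^2$ has exactly one locally bounded positive solution up to translations and dilations. In the plane, $\mathcal O$ contains a neighborhood of each of the curves $1/s_1+1/s_2=2+4/l$, $l=2,3,\dots$, so unequal orders and noninteger exponents are included. The remaining integer exponent is treated in the energy space.

\begin{theorem}\label{three}
If $p^*=3$, then all solutions of \eqref{eq} in $L^{p^*}(\R^n)$ are copies of one solution $U$.
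\end{theorem}

\begin{corollary}\label{cor}
If $\vec s\in\mathcal O$ or $p^*=3$, and in particular whenever $p^*$ is an integer, the minimizers of \eqref{S} are exactly the functions $cU_\lambda(\cdot-z)$ with $c\neq0$, $\lambda>0$ and $z\in\R^n$.
\end{corollary}

We now turn to earlier work. For the Laplacian, the classification without assumptions at infinity is due to Caffarelli, Gidas and Spruck \cite{CGS}. For the fractional Laplacian, the minimizers were found by Lieb \cite{Lieb}, all positive solutions were classified in \cite{CLO,Li}, and nondegeneracy was proved in \cite{DPS}. These proofs use conformal invariance. For the $p$-Laplacian associated with a norm, solutions of finite energy were classified in \cite{CFR}. The energy assumption was recently removed by Zhang \cite{Zh} for the Euclidean norm and by Le \cite{Le} for uniformly convex $C^2$ norms. In all these problems the solution is explicit. The uniqueness theory of \cite{FLS} handles nonlocal ground states that are not explicit, but it depends on radial symmetry. For $L$ with equal orders, Du and Yang \cite{DY} proved symmetry and Liouville theorems. We know of no earlier uniqueness result for \eqref{eq}, even among minimizers.

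We compare a solution $v$ with a minimizer $U$ by asking whether the kernel $U(x-y)v_\lambda(x+y)$ is positive semidefinite. We show that it is so for some small $\lambda$. At the largest such $\lambda$, the function $v_\lambda$, or a limit of its translates, must be a translate of $U$. This procedure takes the place of the method of moving spheres \cite{Li}.

The passage to the variables $x\pm y$ and the trigonometric identity behind Lemma \ref{gin} are Ginibre's \cite{Gin}. Miyao \cite{Miy} applied this device, with the cone of positive operators, to linear Schr\"odinger operators. See also \cite{Pr} for a related heat kernel inequality. The Fourier rearrangement in Lemma \ref{pd} follows \cite{LS}. As in \cite{Zh,Le}, we treat bounded solutions first and reach the others by blow-up.

\begin{remark}
Theorem \ref{main} has content for $n\le3$, and Theorem \ref{three} for $n\le5$. Integer exponents enter through the Fourier rearrangement and the Schur product theorem. The other points of $\mathcal O$ come from a compactness argument, which gives no estimate for the size of $\mathcal O$. The classification for general $\vec s$, and for $p_i\ne2$, is not settled here.
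\end{remark}

Section \ref{sec2} contains estimates for the Green function and for solutions. Section \ref{sec3} develops the comparison principle and ends with the proofs of the main results.

\section{Green function and compactness}\label{sec2}

In this section $k$ need not be an integer. We use the subadditive gauge $\|x\|=\max_i|x_i|^{s_i}$ and the rectangles $M_r(x)=\{y:\|y-x\|<r\}$, $M_r=M_r(0)$, which have volume $2^nr^Q$. We write $C_0$ for the continuous functions vanishing at infinity.

The heat kernel $p_t$ of $P_t=e^{-tL}$ is a product of one-dimensional stable densities. It satisfies
\begin{equation}\label{heat}
p_t(x)=t^{-Q/2}p_1(d_{t^{-1/2}}x),\qquad p_1(x)\asymp\prod_i(1+|x_i|)^{-1-2s_i},\qquad|\partial^\beta p_1|\le C_\beta p_1,
\end{equation}
with constants locally uniform in $\vec s$. The two-sided bound is classical \cite{BG}. The derivative bounds follow because the radial derivative of the isotropic stable density in $\R^d$ is $-2\pi r$ times the density in $\R^{d+2}$.

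Let $G=\int_0^\infty p_t\,dt$, so that $G(d_\lambda x)=\lambda^{2-Q}G(x)$ and $\int G=\infty$. Put $r_0=Q/(Q-2)$ and note that $r_0<k$. Splitting the integral at $t=1$ gives
\begin{equation}\label{split}
G=G_1+G_2,\qquad G_1\in L^r\ \ (1\le r<r_0),\qquad G_2\in L^r\ \ (r_0<r\le\infty).
\end{equation}
Splitting at a variable time gives $G\in L^{r_0,\infty}$. Hence convolution with $G$ maps $L^\rho$ to $L^r$ if $1/\rho=1/r+2/Q$ and $r_0<r<\infty$. In particular it maps $L^{q'}$ to $L^q$.

\begin{lemma}
Every solution satisfies
\begin{equation}\label{int}
v=G*v^k .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty$. Then $L(v*\varphi)=v^k*\varphi$ pointwise. If $g\in C_c^\infty$ and $0\le g\le v^k*\varphi$, then $w=v*\varphi-G*g$ satisfies $Lw\ge0$ and $\liminf_{x\to\infty}w\ge0$. At a negative minimum we would have $Lw<0$, so $w\ge0$.

It follows that $h=v-G*v^k$ is nonnegative and weakly $L$-harmonic. For a L\'evy operator whose symbol vanishes only at $0$, every such function is a mixture of $L$-harmonic exponentials $e^{b\cdot x}$ \cite[Theorem 1.3]{GK}. Here the jump measure has no exponential moments, so $h$ is constant. Since $v\ge h$ and $\int G=\infty$, we have $h=0$.
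\end{proof}

From now on we use only \eqref{int}. Accordingly, ``solution'' means a nontrivial nonnegative solution of \eqref{int}, defined at every point by the right-hand side. Solutions are positive.

\begin{lemma}\label{reg}
\begin{enumerate}
\item If $V\in L^{Q/2}$, then $K_V\phi=G*(V\phi)$ is compact on $L^q$, and its fixed points lie in $L^r$ for $r_0<r<\infty$. In particular, solutions in $L^q$ belong to $L^k\cap C_0$.
\item A bounded solution is smooth and satisfies $|\partial^\beta v|\le C_\beta v$. The constants are uniform for bounded $\|v\|_\infty$ and for $\vec s$ in compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the Brezis--Kato argument. Write $V=V_0+V_1$, where $V_0$ is bounded with compact support and $V_1$ is small in $L^{Q/2}$. Then $K_{V_1}$ is small on any given $L^r$, $r_0<r<\infty$. The operator $K_{V_0}$ is the norm limit of the compact operators $\int_\eps^{1/\eps}P_tV_0\,dt$, so $K_V$ is compact. A fixed point satisfies $\phi=(1-K_{V_1})^{-1}G*(V_0\phi)$, and iterating this identity gives the integrability. The last statement follows from \eqref{split}.

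(2) We have $P_tv\le v$ and $v=P_\tau v+\int_0^\tau P_tv^k\,dt$, so $v$ is continuous. Fix $\tau$ with $\tau k(2\|v\|_\infty)^{k-1}\le1/4$. Then $\frac34v\le P_\tau v\le v$.

Consider the Banach space of continuous functions with the norm $\sup|g|/v$. On the ball of radius $1/2$ about $v$, the map $g\mapsto g-\int_0^\tau P_tg^k\,dt$ is the identity minus a smooth contraction, so it is a diffeomorphism onto its image. By \eqref{heat}, $\log P_\tau v$ is Lipschitz, so $v(\cdot+h)$ lies in this ball for small $h$. Its image is $P_\tau v(\cdot+h)$, which depends smoothly on $h$ in this norm, again by \eqref{heat}. Therefore so does $v(\cdot+h)$.
\end{proof}

\emph{For the rest of this section we assume $Q<5$.} If $x_i\ne0$, then
\[
p_t(x)\le C|x_i|^{-1-2s_i}\,t^{1-(Q-1/s_i)/2},
\]
which is integrable at $t=0$. Thus $G$ is positive and jointly continuous in $\vec s$ and $x\neq0$. By homogeneity, and locally uniformly in $\vec s$,
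\begin{equation}\label{G}
G(x)\asymp\|x\|^{2-Q},\qquad G(x+z)/G(x)\to1\quad\text{as }\|z\|/\|x\|\to0 .
\end{equation}
Splitting a convolution into the regions $\|y\|<\|x\|/2$, $\|y-x\|<\|x\|/2$ and the rest, we obtain
\begin{align}
G*\|\cdot\|^{-2-\gamma}&\le C_\gamma\|\cdot\|^{-\gamma}&&\text{if }0<\gamma<Q-2,\label{conv1}\\
G*g&=\Big(\int g+o(1)\Big)G\ \text{ at infinity}&&\text{if }|g|\le(1+\|\cdot\|)^{-Q-1},\label{conv2}
\end{align}
where $o(1)$ is uniform in $g$. When $\vec s_j\to\vec s$, an index $j$ marks the quantities belonging to $\vec s_j$.

\begin{lemma}\label{cpt}
\begin{enumerate}
\item Let $v_j$ be solutions for $\vec s_j\to\vec s$. If they are uniformly bounded on an open set, they are locally equicontinuous there. If they are bounded on each compact set for large $j$, a subsequence converges locally uniformly to a solution or to zero.
\item If $v$ is a bounded solution, then $v(x+z)/v(x)\to1$ as $v(x)\to0$, uniformly for bounded $z$.
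\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split the integral in \eqref{int} at a ball on which the $v_j$ are uniformly bounded. The inner parts are equicontinuous because $G_j\to G$ in $L^1_{\rm loc}$. The outer parts are equicontinuous on a smaller ball by \eqref{G}. For a locally uniform limit $v$, \eqref{G} shows that $h_R=v-G*(1_{M_R}v^k)\ge0$ satisfies $h_R(x)=(1+o(1))h_R(0)$ as $R\to\infty$. So $v-G*v^k$ is a nonnegative constant, which vanishes since $\int G=\infty$.

(2) Split the integral at $M_R(x)$. By Lemma \ref{reg}(2), the inner part is at most $C_Rv(x)^k$ at both $x$ and $x+z$. The ratio of the outer parts tends to $1$ as $R\to\infty$, uniformly in $x$.
\end{proof}

We need a standard point selection, compare \cite{PQS}. Let $v$ be a locally bounded solution, and let $y$ maximize $(r-\|x-x_0\|)^av(x)$ on $M_r(x_0)$. Rescaling about $y$ gives a copy $w$ of $v$ with
\begin{equation}\label{select}
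w(0)=1,\qquad w\le2^a\text{ on }M_R,\qquad\int_{M_R}w^q\le\int_{M_r(x_0)}v^q,\qquad\text{where }R=\tfrac r2\,v(x_0)^{1/a}.
\end{equation}

\begin{lemma}\label{decay}
Let $U_j\in L^{q_j}$ and $U\in L^q$ be solutions for $\vec s_j$ and $\vec s$, such that
\begin{equation}\label{hyp}
\vec s_j\to\vec s,\qquad U_j\to U\text{ locally uniformly},\qquad\int U_j^{q_j}\to\int U^q .
\end{equation}
Put $Z_j=\partial_\lambda(U_j)_\lambda|_{\lambda=1}$. Then $Z_j=k_jG_j*(U_j^{k_j-1}Z_j)$. Moreover, uniformly in $j$,
\[
U_j\asymp(1+\|x\|_j)^{2-Q_j},\qquad|Z_j|\le CU_j,\qquad\frac{U_j}{G_j}\to\int U_j^{k_j}\ \text{ and }\ \frac{Z_j}{U_j}\to-a_j\ \text{ as }x\to\infty .
\]
\end{lemma}

\begin{proof}
We drop the index $j$; all bounds are uniform in it. By \eqref{hyp}, the integral of $U^q$ outside $M_R$ is uniformly small for large $R$. If $\|x_0\|^aU(x_0)\ge\eps$, then \eqref{select} with $r=\|x_0\|/2$ and Lemma \ref{cpt}(1) give $\int_{M_r(x_0)}U^q\ge c(\eps)$. Hence $\|x\|^aU\to0$ at infinity, that is, $U^{k-1}=o(\|x\|^{-2})$.

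By \eqref{conv1}, for large $R$ the map $g\mapsto G*(1_{M_R^c}U^{k-1}g)$ is a contraction for the norm $\sup\|x\|^\gamma|g|$, both for $\gamma=a$ and for $\gamma=(Q+1)/k$. The function $G*(1_{M_R}U^k)$ is bounded in both norms. The Neumann series therefore gives $U^k\le C(1+\|x\|)^{-Q-1}$, and \eqref{conv2} yields the claims about $U$.

For $1<\lambda<2$ let $Z^\lambda=(U_\lambda-U)/(\lambda-1)$. Then $|Z^\lambda|\le CG*(U^{k-1}|Z^\lambda|)$. Since $G*(1_{M_R^c}U^k)\le CR^{-1}U$, we get
\[
\sup|Z^\lambda|/U\le C_R\sup_{M_R}|Z^\lambda|+\tfrac12\sup|Z^\lambda|/U
\]
for large $R$. With Lemma \ref{reg}(2) this gives $|Z^\lambda|\le CU$, and the equation for $Z$ follows as $\lambda\to1$. Differentiating $\int U_\lambda^k=\lambda^{-a}\int U^k$ gives $k\int U^{k-1}Z=-a\int U^k$. Now apply \eqref{conv2} to the equation for $Z$.
\end{proof}

\section{Comparison principle}\label{sec3}

Throughout this section, $\vec s$ is such that \emph{$k\ge2$ is an integer}. We first choose the solution with which all others will be compared.

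\begin{lemma}\label{pd}
There is an even solution $U$ which minimizes \eqref{S} and has $\widehat U>0$ and $\widehat{U^k}>0$.
\end{lemma}

\begin{proof}
Every minimizer $u$ has constant sign, for any $\vec s$. Indeed, $|u|$ is also a minimizer, hence a multiple of a solution, hence positive. The equality $\mathcal E(|u|)=\mathcal E(u)$ then makes the sign of $u$ invariant under translations along each axis.

Let $u\ge0$ be a minimizer and define $u^\sharp\in\D$ by $\widehat{u^\sharp}=|\widehat u|$. The energy is unchanged. Writing the integral of a $q$-th power as a $q$-fold convolution on the Fourier side, we get $\int u^q\le\int(u^\sharp)^q$, first for Schwartz functions and then by density. So $u^\sharp$ is a minimizer. It is positive because its integral against a Gaussian is positive. Let $U$ be its multiple that solves \eqref{int}.

Since $U^k\in L^1$, the function $\widehat{U^k}=m\widehat U=c\,\widehat U^{*k}$ is continuous. The set where it is positive contains a neighborhood of $0$ and is closed under $k$-fold sums, so it is $\R^n$.
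\end{proof}

We fix this $U$ and record a consequence.
\begin{equation}\label{dual}
\parbox{0.86\textwidth}{A bounded functional on the even functions in $L^q$ (respectively $L^1$) is zero if it is nonnegative on positive definite functions in $C_c^\infty$ and vanishes at $U$ (respectively $U^k$).}
\end{equation}
To see this, let $\varphi$ be real and even with $\widehat\varphi\in C_c^\infty$. For small $\eps$, the functions $U\pm\eps\varphi$ and $U^k\pm\eps\varphi$ are positive definite, and hence limits of positive definite test functions. So the functional vanishes on every such $\varphi$.

\subsection{Positive semidefinite kernels}

For a real symmetric kernel $\Phi$ on $\R^n\times\R^n$, we write $\Phi\succeq0$ if $\langle\Phi,\psi\otimes\psi\rangle\ge0$ for all $\psi\in C_c^\infty$. Pointwise products of such kernels have the same property (Schur's theorem), and so do absolutely convergent convolutions on $\R^{2n}$. Both facts are clear for finite sums $\sum\theta\otimes\theta$, and follow in general by mollification, cutoff and approximation.

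For $\Phi\succeq0$ define the vector space
\[
\cH(\Phi)=\{\theta\in C_0:\theta\otimes\theta\preceq C\Phi\text{ for some }C\},
\]
and let $\bH(\Phi)$ be its closure in $C_0$. Then $\cH(\Phi)\cH(\Phi')\subset\cH(\Phi\Phi')$. Suppose that $\Phi$ is bounded and continuous, with columns $\Phi(\cdot,y)$ in $C_0$. By Cauchy--Schwarz the columns belong to $\cH(\Phi)$. A finite measure $\mu$ that annihilates all columns annihilates $\bH(\Phi)$, because $\langle\Phi,\mu\otimes\mu\rangle=0$.

For even $w$ we put
\[
[w,v](x,y)=w(x-y)\,v(x+y),\qquad T\Phi=2^n[G,G]*\Phi .
\]
The operator $T$ is convolution with $G$ in each of the variables $x-y$ and $x+y$. Thus $T[w,v]=[G*w,G*v]$, and $T$ maps $L^{q'}(\R^{2n})$ to $L^q(\R^{2n})$ by Minkowski's inequality. Finally, let
\[
\Gamma_\eps(x)=\frac{2^n}\eps\int_\eps^{2\eps}p_\sigma(2x)\,d\sigma .
\]
This is an approximate identity with $\widehat\Gamma_\eps>0$.

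\begin{lemma}\label{gin}
We have $[G,G]\succeq0$, so $T$ preserves positive semidefiniteness. If $\Phi\succeq0$ and $T|\Phi|$ is locally integrable, then $\Gamma_\eps*\cH(\Phi)\subset\cH(T\Phi)$, $T\Phi\succeq c\,(\Gamma_1\otimes\Gamma_1)*\Phi$, and
\begin{equation}\label{cos}
\psi(\cdot+h)+\psi(\cdot-h)\in\bH(T\Phi)\qquad\text{for all }\psi\in\bH(\Phi),\ h\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tilde m(\xi)=m(\xi/2)=\sum_i\int_0^\infty(1-\cos h\xi_i)\,\nu_i(dh)$, where $\nu_i$ is a multiple of $h^{-1-2s_i}dh$. Then $\tilde m(\xi\pm\eta)=\tilde m(\xi)+\tilde m(\eta)-B_0\pm B_1$, with the positive semidefinite kernels
\[
B_0=\sum_i\int(1-\cos h\xi_i)(1-\cos h\eta_i)\,\nu_i(dh),\qquad B_1=\sum_i\int\sin h\xi_i\,\sin h\eta_i\,\nu_i(dh).
\]
With $\sigma=t+t'$, Fourier inversion gives
\[
[p_t,p_{t'}]+[p_{t'},p_t]=c\iint e^{-\sigma\tilde m(\xi)}e^{-\sigma\tilde m(\eta)}\,e^{\sigma B_0}\cosh\big((t-t')B_1\big)\,e^{i\xi\cdot x-i\eta\cdot y}\,d\xi\,d\eta .
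\]
Every term in the power series of $e^{\sigma B_0}\cosh((t-t')B_1)$ is positive semidefinite. Integrating in $t$ and $t'$ gives $[G,G]\succeq0$.

Let $l\ge0$, and let $b_1,\dots,b_{2l}$ be functions of the form $\int\sin(h\xi_i)g(h)\,dh$ with $g\in C_c(0,\infty)$. Each satisfies $b\otimes b\preceq CB_1$. Keep only the term $B_1^{2l}$ and the times $\eps<\sigma<2\eps$, and apply Cauchy--Schwarz in $\sigma$. This gives $[G,G]\succeq c_\theta\,\theta\otimes\theta$ for the real function $\theta\in L^1$ with $\widehat\theta=\widehat\Gamma_\eps b_1\cdots b_{2l}$. Hence $T\Phi\succeq c_\theta(\theta\otimes\theta)*\Phi$ and $\theta*\cH(\Phi)\subset\cH(T\Phi)$.

Now let $\eps\to0$ and let each $g$ tend to a point mass. It follows that any product of an even number of Fourier multipliers $\sin(h\xi_i)$ maps $\bH(\Phi)$ into $\bH(T\Phi)$. The span of these products contains $\cos(h\cdot\xi)$, which proves \eqref{cos}.
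\end{proof}

We will use the following observation twice.
\begin{equation}\label{even}
\parbox{0.86\textwidth}{Let $\psi\in C_0$ and $e\ne0$. If $\psi(\cdot+h)+\psi(\cdot-h)$ has equal values at $e$ and $-e$ for every $h$, then $\psi$ is even.}
\end{equation}
Indeed, the hypothesis says that the odd part of $\psi$ has period $2e$.

The next lemma serves as the strong maximum principle of the method. We identify kernels with integral operators.

\begin{lemma}\label{rigid}
Let $v$ be a bounded solution with $\Psi=[U,v]\succeq0$, and put $A=\Psi^k$. Let $\mathcal A\subset C_0$ be the closed algebra generated by the products of $k-1$ elements of $\cH(\Psi)$.
\begin{enumerate}
\item If $\mathcal A$ does not separate two points $x_1\ne x_2$, then $v=U(\cdot-x_1-x_2)$.
\item If $v$ is not a translate of $U$, then $\{\Gamma_1*A\psi:\psi\in C_c\}$ is dense in $C_0$, and $\cH(\Psi)\cap L^q$ is dense in $L^q$.
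\end{enumerate}
\end{lemma}

\begin{proof}
Since $TA=\Psi$, Schur's theorem and \eqref{cos} with $h=0$ give
\begin{equation}\label{module}
\mathcal A\,\bH(\Psi)\subset\bH(A)\subset\bH(\Psi).
\end{equation}

(1) Replacing $v$ by $v(\cdot+x_1+x_2)$, we may assume $x_1=e=-x_2$. As $\Psi>0$, every column of $\Psi$ has equal values at $\pm e$. Hence so does every element of $\bH(\Psi)$. By \eqref{cos} and \eqref{even}, all elements of $\bH(A)$ are even. In particular $A(-x,x)=A(x,x)$, which means $U(2x)v(0)=U(0)v(2x)$. So $v$ is a multiple of $U$, and \eqref{int} forces $v=U$.

(2) By (1) and the Stone--Weierstrass theorem, $\mathcal A=C_0$. Then \eqref{module} gives $\bH(A)=\bH(\Psi)=C_0$. If a finite measure $\mu$ annihilates all $\Gamma_1*A\psi$, then $\Gamma_1*\mu$ annihilates the columns of $A$. Thus $\Gamma_1*\mu=0$, and $\mu=0$.

The function $\omega=\Psi(\cdot,0)^{k-1}$ is positive and belongs to $L^q$. Therefore $\omega\cH(\Psi)\subset\cH(A)$ is dense in $L^q$. Convolving with $\Gamma_\eps$ gives the second claim.
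\end{proof}

\subsection{Moving the scale}

The following lemma describes what happens when a fixed point leaves an invariant cone.

\begin{lemma}\label{cone}
Let $X$ be a reflexive Banach space. Let $\mathcal M:X\to X$ be differentiable at a fixed point $u$, with compact derivative. Let $\mathcal C_j$ be closed convex cones with $\mathcal M(\mathcal C_j)\subset\mathcal C_j$ and $0<\dist(u,\mathcal C_j)\to0$. Then there is $\zeta\in X^*\setminus\{0\}$ such that $\zeta(u)=0$, and $\zeta(w)\ge0$ whenever $\dist(w,\mathcal C_j)\to0$.
\end{lemma}

\begin{proof}
Let $\rho_j=\dist(u,\mathcal C_j)$. By Hahn--Banach, there are unit functionals $\zeta_j$ that are nonnegative on $\mathcal C_j$ and satisfy $\zeta_j(u)=-\rho_j$. Choose $w_j$ with $\|w_j\|\le2$ and $u+\rho_jw_j\in\mathcal C_j$. Then
\[
0\le\zeta_j\big(\mathcal M(u+\rho_jw_j)\big)=\rho_j\big(-1+\zeta_j(\mathcal M'(u)w_j)+o(1)\big).
\]
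Along a subsequence, $\zeta_j\rightharpoonup\zeta$ and $\mathcal M'(u)w_j$ converges strongly. The value of $\zeta$ on the limit is at least $1$, so $\zeta\ne0$. The other properties pass to the limit.
\end{proof}

We first apply this to the even functions in $L^q(\R^n)$, with $\mathcal M(w)=G*w^k$ and the fixed point $U$. The derivative is compact by Lemma \ref{reg}. For a bounded solution $v$, the closed convex cone
\[
\mathcal C(v)=\{w\in L^q\text{ even}:[w,v]\succeq0\}
\]
is invariant, because $[\mathcal M(w),v]=T([w,v]^k)$. Moreover, $w\in\mathcal C(v)$ if and only if $w_\lambda\in\mathcal C(v_\lambda)$.

We say that $v$ is \emph{in contact} if $U\in\mathcal C(v)$ and $U\notin\mathcal C(v_\lambda)$ for all $\lambda>1$.

\begin{lemma}\label{start}
Every bounded solution has a dilate that is in contact.
\end{lemma}

\begin{proof}
The set $\{\lambda>0:U\in\mathcal C(v_\lambda)\}$ is closed in $(0,\infty)$. We show that it is nonempty and bounded.

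Let $w_0(x)=\exp(-\sum_i|x_i|/\eps)$. Then
\[
[w_0,w_0](x,y)=\prod_i\min\big(e^{-2|x_i|/\eps},e^{-2|y_i|/\eps}\big)\succeq0,
\]
and by translation $[w_0,w_0(\cdot-z)]\succeq0$ for all $z$. For small $\eps$, Lemma \ref{reg}(2) gives $f=\prod_i(1-\eps^2\partial_i^2)v\ge0$. Since $v=cw_0*f$, we obtain $[w_0,v]\succeq0$.

By Schur's theorem, $(w_0\circ d_\lambda)\,w\in\mathcal C(v_\lambda)$ for every continuous positive definite $w\in L^q$. Hence $\dist(w,\mathcal C(v_\lambda))\to0$ as $\lambda\to0$ for all such $w$, including $U$. If the set were empty, Lemma \ref{cone} would contradict \eqref{dual}.

If the set were unbounded, we could let $\lambda\to\infty$ in $[U\circ d_{1/\lambda},v]\succeq0$ and get $v(x+y)^2\le v(2x)v(2y)$. Then $\log v$ would be convex and bounded above, hence constant. This contradicts \eqref{int}.
\end{proof}

\begin{proposition}\label{finite}
A solution $v\in L^q$ in contact is a translate of $U$. In particular, $[U,U]\succeq0$.
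\end{proposition}

\begin{proof}
We apply Lemma \ref{cone} to the symmetric kernels in $L^q(\R^{2n})$, with $\mathcal M(\Phi)=T(\Phi^k)$ and the fixed point $\Psi=[U,v]$. In the variables $x-y$ and $x+y$, the derivative is $kK_{U^{k-1}}\otimes K_{v^{k-1}}$. It is compact because both factors are norm limits of finite rank operators on $L^q$.

Let $D_\lambda$ be the dilation in the variable $x+y$, so that $D_\lambda[w,v]=[w,v_\lambda]$. It is a strongly continuous group of isometries commuting with $\mathcal M$. Take $\lambda_j\downarrow1$ and $\mathcal C_j=\{\Phi:D_{\lambda_j}\Phi\succeq0\}$. We obtain $\zeta\ne0$ that is nonnegative on positive semidefinite kernels and vanishes at $\Psi$. Thus $\zeta(\theta\otimes\theta)=0$ for all $\theta\in\cH(\Psi)\cap L^q$. This space is therefore not dense in $L^q$, and Lemma \ref{rigid}(2) proves the first claim.

The dilate of $U$ that is in contact is thus a translate of $U$. Comparing maxima shows that it is $U$ itself.
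\end{proof}

If $v$ is only bounded, the derivative in this proof need not be compact. We then need a form of Lemma \ref{rigid}(2) that is uniform under translations.

\begin{proposition}\label{bounded}
Let $k\ge3$ and let $v$ be a bounded solution in contact. Then some sequence of translates of $v$ converges locally uniformly to $U$.
\end{proposition}

\begin{proof}
Here $Q\le4$, so all of Section \ref{sec2} applies. Suppose that the conclusion fails. Put $\Psi=[U,v]$ and $A=\Psi^k=[U^k,v^k]$. As $U^k\in L^1$, the operator $A$ is bounded on $L^2$.

\emph{Step 1: a separating functional.} Lemma \ref{cone}, applied to $\mathcal C(v_{\lambda_j})$ with $\lambda_j\downarrow1$, gives an even $\zeta\in L^{q'}\setminus\{0\}$ that is nonnegative on $\mathcal C(v)$ and vanishes at $U$. Let $K=K_{U^{k-1}}$. By \eqref{split} and $U\in L^k\cap L^\infty$, the map $F\mapsto U^{k-1}(G*F)$ sends finite measures to $L^1$, and each iteration improves the integrability by a fixed amount. So, for a fixed large $l$,
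\[
\Lambda(F)=\zeta\big(K^l(G*F)\big)
\]
is a bounded functional on finite even measures. It is nonzero on $L^1$, since convolution with $G$ is injective, and $\Lambda(U^k)=0$. By Lemma \ref{gin} and Schur's theorem,
\begin{equation}\label{Lam}
[F,v^k]\succeq0\quad\Longrightarrow\quad\Lambda(F)\ge0 .
\end{equation}
By \eqref{dual}, there is a positive definite $W\in C_c^\infty$ with $\Lambda(W)<0$. Fix $\eta>0$ with $\Lambda(W+\eta\delta)<0$, where $\delta$ is the Dirac mass at $0$. We will contradict \eqref{Lam} by proving that, for large $C$,
\begin{equation}\label{goal}
[W+\eta\delta+CU^k,v^k]\succeq0 .
\end{equation}

\emph{Step 2: localization.} Put $\tilde v(x)=v(2x)$. For $\psi\in C_c^\infty$ let $g=\tilde v^{k/2}\psi$. Then
\[
\langle\psi,[W+\eta\delta,v^k]\psi\rangle=\langle g,W*g\rangle+\eta\|g\|_2^2+\langle g,Eg\rangle,
\]
where
\[
E(x,y)=W(x-y)\Big(\frac{v(x+y)^k}{\tilde v(x)^{k/2}\tilde v(y)^{k/2}}-1\Big).
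\]
The first term on the right is nonnegative. The kernel $E$ is supported in a strip $|x-y|\le C$. It is bounded and Lipschitz by Lemma \ref{reg}(2), and it tends to zero uniformly as $\tilde v(x)\to0$ by Lemma \ref{cpt}(2).

Partition $\R^n$ into congruent cubes $I$ with centers $x_I$, and let $\mathcal I$ consist of those with $\tilde v(x_I)\ge\tau$. Replace $E$ by $E(x_I,x_J)$ on $I\times J$ if $I,J\in\mathcal I$, and by $0$ elsewhere. If $\tau>0$ and the cubes are small, Schur's test shows that this changes the operator by at most $\eta/2$ in norm. We fix such a choice. Then
\[
\langle\psi,[W+\eta\delta,v^k]\psi\rangle\ge\frac\eta2\|g\|_2^2-C_1\sum_{I\in\mathcal I}\Big(\int_Ig\Big)^2 .
\]
Hence \eqref{goal} follows once we show that, for every $\eps>0$,
\begin{equation}\label{obs}
\sum_{I\in\mathcal I}\Big(\int_Ig\Big)^2\le\eps\|g\|_2^2+C_\eps\langle\psi,A\psi\rangle .
\end{equation}
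It suffices to prove \eqref{obs} with $\int\chi_Ig$ in place of $\int_Ig$, where the $\chi_I\in C_c^\infty(I)$ are translates of one function. Indeed, $\sum_I(\int(1_I-\chi_I)g)^2\le\|1_I-\chi_I\|_2^2\|g\|_2^2$.

\emph{Step 3: uniform approximation.} For $I\in\mathcal I$ let $\omega_I=\Gamma_1*A1_I>0$. Uniformly in $I$, these functions are bounded, Lipschitz, integrable, and bounded away from zero on $I$. Lemma \ref{decay} gives $U^k\le CG$, so $A1(x)=(U^k*v^k)(2x)\le C\tilde v(x)$. Also $\Gamma_1*\tilde v\le\tilde v$, because $P_\sigma v\le v$. Consequently,
\begin{equation}\label{om}
\sum_{I\in\mathcal I}\omega_I^k\le\Big(\sum_{I\in\mathcal I}\omega_I\Big)^k\le C\tilde v^k,\qquad\int\omega_I^{k-2}\le C .
\end{equation}
The second bound is where we use $k\ge3$.

Let $b_I=\chi_I\tilde v^{k/2}\omega_I^{1-k}$. The functions $b_I(x_I+\cdot)$ form a precompact subset of $C_0$. We claim that for each $\eps'>0$ there are $N$ and $\psi_I\in C_c$, $I\in\mathcal I$, with
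\begin{equation}\label{approx}
|\psi_I|\le N1_{B_N(x_I)},\qquad\|\theta_I-b_I\|_\infty<\eps',\qquad\text{where }\theta_I=\Gamma_1*A\psi_I .
\end{equation}
Otherwise, choose for each $N$ a cube $I_N$ for which no such $\psi_I$ exists. Along a subsequence, $b_{I_N}(x_{I_N}+\cdot)$ converges uniformly, and $v(2x_{I_N}+\cdot)$ converges locally uniformly to a bounded solution $v_\infty$ with $v_\infty(0)\ge\tau$. We have $[U,v_\infty]\succeq0$, and by assumption $v_\infty$ is not a translate of $U$. Lemma \ref{rigid}(2) provides a function in $C_c$ that achieves the approximation for the limits. Its translates satisfy \eqref{approx} for $I_N$ when $N$ is large, since $0\le A(x,y)\le CU^k(x-y)$ controls the tails uniformly. This proves the claim.

\emph{Step 4: proof of \eqref{obs}.} We use Lemma \ref{gin}, the inequality $A^2\preceq\|A\|A$ for the operator square, and the bounded overlap of the $\psi_I$. For $\varphi\in C_c^\infty$ they give
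\[
\langle\varphi,\Psi\varphi\rangle\ge c\langle\Gamma_1*\varphi,A(\Gamma_1*\varphi)\rangle\ge c'\|A(\Gamma_1*\varphi)\|_2^2\ge c_N\sum_{I\in\mathcal I}\langle\varphi,\theta_I\rangle^2 .
\]
Thus $\sum\theta_I\otimes\theta_I\preceq C_N\Psi$, and in the same way $\sum\omega_I\otimes\omega_I\preceq C\Psi$. Multiply the first inequality pointwise by $k-1$ copies of the second, and discard the mixed terms. The result is
\[
\sum_{I\in\mathcal I}\Big(\int\theta_I\omega_I^{k-1}\psi\Big)^2\le C_N'\langle\psi,A\psi\rangle .
\]
On the other hand, Cauchy--Schwarz, \eqref{om} and \eqref{approx} give
\[
\sum_{I\in\mathcal I}\Big(\int(b_I-\theta_I)\omega_I^{k-1}\psi\Big)^2\le\eps'^2\sum_{I\in\mathcal I}\int\omega_I^{k-2}\int\omega_I^k\psi^2\le C\eps'^2\|g\|_2^2,
\]
with $C$ independent of $\eps'$. Since $b_I\omega_I^{k-1}\psi=\chi_Ig$, this proves \eqref{obs}.
\end{proof}

\subsection{Nondegeneracy and isolation}

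Steiner symmetrization in $x_i$ does not increase $\mathcal E$, for any $\vec s$. For the $i$-th term this is Riesz's rearrangement inequality. For the other terms it holds because rearrangement is a contraction in $L^2$. Hence some minimizer is symmetric nonincreasing in each variable. In the present setting, Lemma \ref{start} and Proposition \ref{finite} show that it is a multiple of a copy of $U$. Since $U$ is even and vanishes at infinity, $U$ has the same property.

\begin{proposition}\label{nondeg}
Let $k\ge3$. The solutions $\phi\in L^q$ of $\phi=kG*(U^{k-1}\phi)$ are spanned by $Z,\partial_1U,\dots,\partial_nU$.
\end{proposition}

\begin{proof}
These functions are solutions by Lemmas \ref{reg} and \ref{decay}. They are linearly independent by parity, as $Z(0)=aU(0)>0$. The operator $K=K_{U^{k-1}}$ is compact, self-adjoint and nonnegative on $Y=L^2(U^{k-1}dx)\supset L^q$. We have $KU=U$. The second variation of \eqref{S} gives $\mathcal E(\phi)\ge k\|\phi\|_Y^2$ for $\phi\perp U$, so $kK\le1$ on $U^\perp$. We decompose the fixed points of $kK$ by parity in each variable.

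On functions odd in $x_i$, the operator $K$ has a strictly positive kernel on the half-space $\{x_i>0\}$, because one-dimensional stable densities are strictly decreasing on $(0,\infty)$. The eigenfunction $-\partial_iU$ is nonnegative there, so its eigenvalue is simple by the Perron--Frobenius theorem. It remains to show that the space $\mathcal N$ of even fixed points of $kK$ has dimension at most one. Note that $\mathcal N\subset C_0$, by Lemma \ref{reg}(1) and \eqref{split}.

Let $\Psi=[U,U]\succeq0$. Let $\mathcal Y$ be the space of symmetric kernels in $L^2(\Psi^{k-1}dx\,dy)$ that are odd under $y\mapsto-y$. In the variables $x-y$ and $x+y$, this is the antisymmetric tensor square of the even part of $Y$. The operator $\mathbf K\Phi=kT(\Psi^{k-1}\Phi)$ acts on it as $kK\otimes K$. Therefore $0\le\mathbf K\le1$, and its fixed space is
\[
\mathcal W=\{[\phi,U]-[U,\phi]:\phi\in\mathcal N\}\cong\mathcal N .
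\]
The orthogonal projection $\Pi=\lim_l\mathbf K^l$ onto $\mathcal W$ preserves positive semidefiniteness.

The closed pointed cone $\mathcal W_+=\{\Theta\in\mathcal W:\Theta\succeq0\}$ contains its dual cone in $\mathcal W$. Indeed, if $\Theta'$ lies in the dual cone, then $\langle\Theta',\theta\otimes\theta\rangle_{\mathcal Y}=\langle\Theta',\Pi(\theta\otimes\theta)\rangle_{\mathcal Y}\ge0$ for all odd $\theta\in C_c^\infty$. So $\Psi^{k-1}\Theta'\succeq0$, and $\Theta'=\mathbf K\Theta'\succeq0$. In particular $\mathcal W_+\neq\{0\}$.

Suppose that $\dim\mathcal W\ge2$. Then $\mathcal W_+$ has a nonzero boundary point $\Theta$. A supporting functional at $\Theta$ is given by a nonzero $\Theta'\in\mathcal W_+$, and
\begin{equation}\label{orth}
\iint\Psi^{k-1}\Theta\,\Theta'=0 .
\end{equation}

By Lemma \ref{rigid}(1) and Stone--Weierstrass, the algebra $\mathcal A$ for $v=U$ consists of all even functions in $C_0$. As in \eqref{module}, we have $\mathcal A\bH(\Theta)\subset\bH(\Psi^{k-1}\Theta)\subset\bH(\Theta)$. Thus $\bH(\Theta)=\bH(\Psi^{k-1}\Theta)$ is a nonzero $\mathcal A$-module of odd functions. By \eqref{cos} and \eqref{even}, its elements have no common zero other than $0$. Hence it consists of all odd functions in $C_0$.

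Fix $0\neq\theta'\in\cH(\Theta')$, which is odd. The function $\omega=\Psi(\cdot,0)^{k-1}=U^{2k-2}$ is integrable, and \eqref{orth} implies $\int\omega\theta\theta'=0$ for all $\theta\in\cH(\Theta)$. Letting $\theta\to\theta'$ gives a contradiction.
\end{proof}

We now show that a solution which is close to $U$ on compact sets is determined on all of $\R^n$. The exponents $k_j$ below need not be integers.

\begin{proposition}\label{isol}
Let $k\ge3$ and let the solutions $U_j$ satisfy \eqref{hyp}. Let $v_j$ be locally bounded solutions for $\vec s_j$ with $v_j\to U$ locally uniformly. Then, for large $j$, $v_j$ is a copy of $U_j$, and the conclusion of Proposition \ref{nondeg} holds for $U_j$.
\end{proposition}

\begin{proof}
\emph{Step 1: the linear problem in $L^1$.} Let $\mathcal K_j$ be the operator on $L^1$ with kernel
\[
\kappa_j(x,y)=U_j^{k_j}(x)\,G_j(x-y)/U_j(y),
\]
and define $\mathcal K$ and $\kappa$ likewise from $U$. Each $\kappa_j(\cdot,y)$ is a probability density. If $y_j\to y$, then $\kappa_j(\cdot,y_j)\to\kappa(\cdot,y)$ almost everywhere. If $y_j\to\infty$, then $\kappa_j(\cdot,y_j)\to U^k/\int U^k$ pointwise, by \eqref{G} and Lemma \ref{decay}. The same holds with $\kappa$ in place of $\kappa_j$. By Scheff\'e's lemma, these limits hold in $L^1$. It follows that $\{\kappa(\cdot,y)\}_y$ is precompact in $L^1$, that $\mathcal K$ is compact, and that $\mathcal K_j\to\mathcal K$ in operator norm.

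If $f\in L^\infty$ is fixed by $k\mathcal K^*$, then $Uf$ solves the equation in Proposition \ref{nondeg}. By the Fredholm alternative, the kernel of $1-k\mathcal K$ in $L^1$ has dimension at most $n+1$, so it is spanned by $U^kZ$ and the $U^k\partial_iU$. For large $j$, the kernel of $1-k_j\mathcal K_j$ then has dimension at most $n+1$. It contains $U_j^{k_j}\phi$ for every solution $\phi\in L^{q_j}$ of the linearized equation at $U_j$. This proves the second assertion.

\emph{Step 2: modulation.} Choose $\varphi_0,\dots,\varphi_n\in C_c^\infty$ dual to $Z,\partial_1U,\dots,\partial_nU$. The maps
\[
(\lambda,z)\mapsto\Big(\int\varphi_l\,\big((v_j)_\lambda(\cdot+z)-U_j\big)\Big)_{l=0}^n
\]
converge in $C^1$ near $(1,0)$ to a map with a nondegenerate zero at $(1,0)$. After replacing the $v_j$ by copies, which still converge to $U$, we may therefore assume that $\phi_j=v_j-U_j$ satisfies
\begin{equation}\label{mod}
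\int\varphi_l\,\phi_j=0,\qquad l=0,\dots,n .
\end{equation}
The number $\eps_j=\int U_j^{k_j}|\phi_j|$ is finite, since $\int U_j^{k_j}v_j=\int U_jv_j^{k_j}\le C\int G_jv_j^{k_j}=Cv_j(0)$. Suppose that $\eps_j>0$ along a subsequence.

\emph{Step 3: the nonlinear remainder.} By convexity, $N_j=v_j^{k_j}-U_j^{k_j}-k_jU_j^{k_j-1}\phi_j$ is nonnegative. We have
\begin{equation}\label{lin}
\phi_j=k_jG_j*(U_j^{k_j-1}\phi_j)+G_j*N_j .
\end{equation}
Integrate \eqref{lin} against $k_jU_j^{k_j-1}Z_j$. Fubini's theorem applies because $|Z_j|\le CU_j$, and it gives
\[
\int Z_jN_j=0 .
\]
By Lemma \ref{decay}, $Z_j\le-\frac a2U_j$ outside a fixed ball $B$. On $B$, the $U_j$ are bounded away from zero and $\phi_j\to0$ uniformly. Hence
\[
\int U_j^{k_j}\,(G_j*N_j)=\int U_jN_j\le C\int_BN_j\le C\int_B\phi_j^2=o(\eps_j).
\]

Thus \eqref{lin} shows that the unit vectors $\sigma_j=U_j^{k_j}\phi_j/\eps_j$ satisfy $\sigma_j=k_j\mathcal K_j\sigma_j+o(1)$ in $L^1$. By Step 1, a subsequence converges in $L^1$ to $U^k\phi$, where $\phi$ is a nonzero combination of $Z$ and the $\partial_iU$. This contradicts \eqref{mod}. So $\phi_j=0$ for large $j$.
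\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{three}]
A solution in $L^q$ is bounded by Lemma \ref{reg}. By Lemma \ref{start} and Proposition \ref{finite}, it is a copy of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\vec s$ such that $k\ge3$ is an integer. By Lemma \ref{start} and Proposition \ref{bounded}, every bounded solution has copies that converge locally uniformly to $U$. By Proposition \ref{isol}, with $\vec s_j=\vec s$ and $U_j=U$, it is a copy of $U$.

Now let $\vec s_j\to\vec s$, where $\vec s_j=\vec s$ is allowed. Let $v_j$ be any locally bounded solution for $\vec s_j$, and let $U_j$ be a solution that minimizes \eqref{S} for $\vec s_j$. Apply \eqref{select} to $v_j$ with $r$ so large that $R\ge j$. By Lemma \ref{cpt}, a subsequence of the resulting copies converges to a bounded solution for $\vec s$, and this limit is a copy of $U$. The same applies to $U_j$. After passing to a subsequence and to copies, we may thus assume that $v_j\to U$ and $U_j\to U$ locally uniformly.

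The constant $S$ is upper semicontinuous in $\vec s$, since it is an infimum of continuous functions of $\vec s$, indexed by Schwartz functions $u$. Hence
\[
\limsup_j\int U_j^{q_j}=\limsup_jS_j^{Q_j/2}\le S^{Q/2}=\int U^q .
\]
Together with Fatou's lemma, this gives \eqref{hyp}. By Proposition \ref{isol}, $v_j$ is a copy of $U_j$ and $U_j$ is nondegenerate for large $j$ in the subsequence.

So there is no sequence $\vec s_j\to\vec s$ along which (1) or (2) fails for a minimizing solution. Both assertions therefore hold in an open neighborhood of $\vec s$, which we choose inside $\{Q<5\}$. Let $\mathcal O$ be the union of these neighborhoods. For (3), take the Steiner symmetric minimizer and apply Lemmas \ref{reg} and \ref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As shown in the proof of Lemma \ref{pd}, a minimizer has constant sign. So it is a multiple of a solution in $L^q$, which is bounded by Lemma \ref{reg}. Theorem \ref{main} or Theorem \ref{three} now applies. Conversely, the quotient in \eqref{S} is unchanged by taking copies and nonzero multiples.
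\end{proof}

\end{document}
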